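\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{ques}[thrm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Divisor that is Big Exactly on the Algebraic Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth projective family of rational varieties over an open subset of $\mathbb{A}^{1}_{\mathbb{Q}}$ and an $\mathbb{R}$-divisor which is big on the fiber over a complex number $t$ if and only if $t$ is algebraic. Thus the specialization theorem of Andr\'e and Maulik--Poonen has no analogue for bigness, even for one fixed class. We also construct a line bundle which is big over every non-negative integer and has Iitaka dimension $-\infty$ on every other fiber.
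\end{abstract}

\maketitle

\section{Introduction}

Let $X \to T$ be a smooth projective family defined over $\Qbar$. Many properties of the complex fibers $X_{t}$ are constant only away from a countable union of proper subvarieties of $T$. Since $T(\Qbar)$ is countable, such a union could contain every algebraic point. It is therefore a basic problem to decide which properties of a very general fiber are shared by some fiber defined over a number field. We study this problem for the bigness of a divisor.

For N\'eron--Severi groups the situation is well understood.

\begin{thrm}[\cite{andre96}, \cite{mp12}] \label{andre}
Let $X \to T$ be a smooth projective family of varieties over $\Qbar$. There is a point $t \in T(\Qbar)$ such that $X_{t}$ has the same Picard number as the geometric generic fiber.
\end{thrm}

When $T$ is a curve over a number field $k$, it follows from \cite{ct12} that all but finitely many $t \in T(k)$ have this property. One would like to specialize the cone of big divisors along with the group. The least one could ask is that this be possible for one class at a time.

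\begin{ques} \label{question}
Let $X \to T$ be a smooth projective family over $\Qbar$ and let $D$ be an $\mathbb{R}$-divisor on $X$. If $D$ is not big on the geometric generic fiber, is there a point $t \in T(\Qbar)$ such that $D|_{X_{t}}$ is not big?
\end{ques}

Real coefficients are natural here. For example, Nagata's conjecture, recently proved in \cite{openai26} (see also \cite{tevelev26}), says in its non-strict form that $\sqrt{r}H - \sum E_{i}$ is not big on the blow-up of $\mathbb{P}^{2}$ at $r \geq 10$ very general points. A positive answer to Question \ref{question} would give configurations over number fields with the same property.

Over an uncountable field the corresponding question has a positive answer by semicontinuity. Over $\Qbar$ there is an approximate statement: \cite{jiao25} shows that the volume on the generic fiber is the infimum of the volumes over any dense set of points. In the other direction, \cite{lesieutre14} constructs an $\mathbb{R}$-divisor on blow-ups of $\mathbb{P}^{2}$ at ten points whose nefness fails along infinitely many divisors in the base, and \cite{ps13} deduces that its volume jumps from zero along those divisors. These examples give a Zariski dense set of exceptional fibers, but not a set known to contain all algebraic points. Similarly, in the family of \cite{ln26} the Mori dream fibers are those over roots of unity, which exhaust the closed points only over $\overline{\mathbb{F}}_{p}$.

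Our main result answers Question \ref{question} in the negative.

\begin{thrm} \label{maintheorem}
There are a non-empty open set $T \subset \mathbb{A}^{1}_{\mathbb{Q}}$, a smooth projective family $X \to T$ of rational sixfolds, and an $\mathbb{R}$-divisor $D$ on $X$ such that for $t \in T(\mathbb{C})$
\begin{equation*}
D|_{X_{t}} \textrm{ is big} \quad \Longleftrightarrow \quad t \textrm{ is algebraic.}
\end{equation*}
\end{thrm}

We do not settle Question \ref{question} for divisors with rational coefficients. For them we prove that the exceptional set need not be thin in the sense of Hilbert's irreducibility theorem. In particular the finiteness statement following Theorem \ref{andre} has no analogue for the bigness of a line bundle.

\begin{thrm} \label{integertheorem}
There are an open set $T \subset \mathbb{A}^{1}_{\mathbb{Q}}$ containing $\mathbb{Z}_{\geq 0}$, a smooth projective family $Y \to T$ of ninefolds, and a line bundle $L$ on $Y$ such that for $t \in T(\mathbb{C})$
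\begin{equation*}
\kappa(Y_{t},L|_{Y_{t}}) =
\begin{cases}
9 & \textrm{if } t \in \mathbb{Z}_{\geq 0}, \\
-\infty & \textrm{otherwise.}
\end{cases}
\end{equation*}
\end{thrm}

We now outline the proof of Theorem \ref{maintheorem}. The fibers are blow-ups of $\mathbb{P}^{6}$ depending on a parameter $a \in \mathbb{C}^{3}$, and we work in a three-dimensional space of divisors. When $a_{i} \neq 0$, a Cremona transformation reflects this space and replaces $a$ by a new parameter. When $a_{i} = 0$ an extra effective divisor appears instead. To an infinite sequence of reflections we associate a class on the boundary of a circular cone. This class is big exactly when the corresponding sequence of Cremona transformations runs into a vanishing parameter.

So far this is the mechanism of \cite{lesieutre14}. The new point is that the reflections act on divisors by integer matrices, but act on parameters by matrices depending on a free variable $t$. Our Cremona transformations are those of Noumi and Yamada \cite{ny98}, with their skew-symmetry condition removed and the action on parameters changed accordingly. We arrange for this action to contain the maps $x \mapsto tx$ and $x \mapsto x+1$. (Affine groups of this kind were used in \cite{lesieutre18} and \cite{do19} to produce infinitely generated automorphism groups.) A single sequence of reflections can then run through a list of non-zero integer Laurent polynomials in $t$ whose roots include every algebraic point of $T$. Theorem \ref{integertheorem} uses a periodic sequence, together with the projective bundle construction of \cite{cutkosky86}.

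\section{Preliminaries}

We refer to \cite{lazarsfeld04} for the basic properties of big $\mathbb{R}$-divisors. We will use that they form an open convex cone and that the sum of a big divisor and an effective divisor is big.

Let $K$ be the function field of $\mathbb{A}^{6}_{\mathbb{C}}$. A \emph{chart} is a system $(\sigma;z_{1},\ldots,z_{5})$ of generators of $K$ over $\mathbb{C}$. The valuation of the chart is the order of vanishing along $\sigma = 0$ in $\mathrm{Spec}\, \mathbb{C}[\sigma,z_{1},\ldots,z_{5}]$. We will recognize such valuations as follows.

\begin{lem} \label{recognition}
Let $(\sigma;z_{1},\ldots,z_{5})$ be a chart and let $v$ be a valuation of $K$ over $\mathbb{C}$. Suppose that $v(\sigma) = 1$ and that the $z_{i}$ lie in the valuation ring and have algebraically independent residues. Then $v$ is the valuation of the chart.
\end{lem}

\begin{proof}
Every non-zero polynomial in the $z_{i}$ has value $0$. So the value of a non-zero polynomial $\sum \sigma^{k}F_{k}(z)$ is the least $k$ with $F_{k} \neq 0$.
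\end{proof}

We next describe the reflections that will act on divisors. They come from Selling's reduction of binary quadratic forms; see \cite{conway97}. Let $e_{1},e_{2},e_{3}$ be the standard basis of $\mathbb{R}^{3}$ and put $\one = (1,1,1)$. Define
\begin{gather*}
d(p) = p_{1}+p_{2}+p_{3}, \qquad q(p) = p_{1}p_{2}+p_{2}p_{3}+p_{3}p_{1}, \\
r_{i} = 2 \cdot \one - 4e_{i}, \qquad s_{i}(p) = p + p_{i}r_{i}.
\end{gather*}
Thus $s_{i}$ changes the sign of $p_{i}$ and adds $2p_{i}$ to the other two coordinates. It is an involution, it preserves $q$, and
\begin{equation} \label{degreechange}
d(s_{i}p) = d(p) + 2p_{i}.
\end{equation}

Let $Q = \{ \, p \mid q(p) = 0, \ d(p) > 0 \, \}$. Since $d(p)^{2} = \sum p_{i}^{2} + 2q(p)$, this is the cone over a circle, and it is one of the two components of $\{ q = 0 \} - \{ 0 \}$. Each $s_{i}$ preserves $Q$ because it fixes $e_{j} \in Q$ for $j \neq i$.

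\begin{lem} \label{signs}
Let $p \in Q$ and $\{ i,j,l \} = \{ 1,2,3 \}$. If $p_{i} \leq 0$ then $p_{j},p_{l} \geq 0$. If $p_{i} < 0$ then $p_{j},p_{l} > -p_{i}$.
\end{lem}

\begin{proof}
We have $p_{j}+p_{l} > 0$ and $p_{j}p_{l} = -p_{i}(p_{j}+p_{l}) \geq 0$, which gives the first claim. If $p_{i} < 0$ then both coordinates are positive and $p_{j} = -p_{i}(1+p_{j}/p_{l})$.
\end{proof}

\begin{defn}
A sequence $i_{1},i_{2},\ldots$ in $\{ 1,2,3 \}$ is \emph{reduced} if $i_{k} \neq i_{k+1}$ for all $k$. Given such a sequence and $p \in \mathbb{R}^{3}$, we write $p^{0} = p$ and $p^{k} = s_{i_{k}}(p^{k-1})$. A vector $\xi \in Q$ \emph{follows} the sequence if the $i_{k}$-th coordinate of $\xi^{k-1}$ is negative for every $k \geq 1$.
\end{defn}

\begin{lem} \label{following}
If each of $1,2,3$ occurs infinitely often in a reduced sequence, then some $\xi \in Q$ follows it.
\end{lem}

\begin{proof}
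Let $Q_{i} = \{ p \in Q \mid p_{i} \leq 0 \}$. By Lemma \ref{signs} we have $s_{j}(Q_{i}) \subset Q_{j}$ for $j \neq i$. So the sets $s_{i_{1}} \cdots s_{i_{k-1}}(Q_{i_{k}})$ decrease with $k$. They are non-empty and compact modulo scaling, so they have a common point $\xi$. Then $\xi^{k-1} \in Q_{i_{k}}$ for all $k$.

Suppose that the $i_{k}$-th coordinate of $\xi^{k-1}$ vanishes. Then $\xi^{k-1}$ is a positive multiple of some $e_{j}$. This vector is fixed by $s_{i}$ for $i \neq j$ and does not lie in $Q_{j}$. We obtain a contradiction at the next occurrence of $j$ in the sequence.
\end{proof}

\section{Reflecting Linear Systems}

In this section we construct the varieties and prove a criterion for bigness, which is the combination of Proposition \ref{criterion} and Lemma \ref{family}.

Fix $\lambda = (\lambda_{1},\lambda_{2},\lambda_{3}) \in \mathbb{C}^{3}$ with $\lambda_{i} \neq 0$ and $\lambda_{i}^{2} \neq -1$. We index the coordinates $y_{I}$ of $\mathbb{A}^{6}$ by $I \in \{ 1,2,3 \} \times \{ +,- \}$. The indices $(i,+)$ and $(i,-)$ are called \emph{partners}, and two indices with different first entries are called \emph{adjacent}. For $\{ i,j,l \} = \{ 1,2,3 \}$ define linear forms
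\begin{align*}
f_{j+} & = (y_{i+}+y_{l+}) + \lambda_{j}(y_{i-}+y_{l-}), \\
f_{j-} & = \lambda_{j}(y_{i+}+y_{l+}) - (y_{i-}+y_{l-}).
\end{align*}
These two forms are linearly independent. Let $u_{IJ}$ be the coefficient of $y_{I}$ in $f_{J}$. It is non-zero exactly when $I$ and $J$ are adjacent, and for adjacent $I = (i,\epsilon)$ and $J = (j,\eta)$ we have
\begin{equation} \label{ratios}
\frac{u_{IJ}}{u_{JI}} =
\begin{cases}
1 & \textrm{if } \epsilon = \eta, \\
\lambda_{j}/\lambda_{i} & \textrm{if } \epsilon \neq \eta.
\end{cases}
\end{equation}

Given an index $J$ and $b \in \mathbb{C}$, complete $f_{J}$ to a basis $f_{J},w_{1},\ldots,w_{4}$ of the linear forms that do not involve $y_{J}$. Put
\begin{equation*}
\sigma = 1/y_{J}, \qquad z = y_{J}(y_{J}f_{J}-b), \qquad \textrm{so that} \quad f_{J} = b\sigma + z\sigma^{2}.
\end{equation*}
Then $(\sigma;z,w_{1},\ldots,w_{4})$ is a chart, of the kind used to build spaces of initial conditions for Painlev\'e equations (see \cite{nty02}). We denote its valuation by $v_{J,b}$. By Lemma \ref{recognition} it does not depend on the choice of the $w_{k}$. For a non-zero linear form $\ell$ we have
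\begin{equation} \label{linearvalues}
v_{J,b}(\ell) =
\begin{cases}
-1 & \textrm{if } \ell \textrm{ involves } y_{J}, \\
1 & \textrm{if } \ell \in \mathbb{C}f_{J} \textrm{ and } b \neq 0, \\
2 & \textrm{if } \ell \in \mathbb{C}f_{J} \textrm{ and } b = 0, \\
0 & \textrm{otherwise.}
\end{cases}
\end{equation}
We write $\ord_{f_{I}}$ for the order of vanishing along the hyperplane $f_{I} = 0$, and we extend the degree of polynomials to $K$ in the usual way.

\begin{lem} \label{cremona}
Fix an index $I$ and $c \neq 0$. Let $\phi$ be the automorphism of $K$ with $\phi(y_{I}) = y_{I} - c/f_{I}$ and $\phi(y_{J}) = y_{J}$ for $J \neq I$. Then:
\begin{enumerate}
\item $v_{I,c} \circ \phi = \ord_{f_{I}}$ and $\ord_{f_{I}} \circ \phi = v_{I,-c}$.
\item If $J$ is adjacent to $I$, then $v_{J,b} \circ \phi = v_{J,b'}$ where $b' = b - c\,u_{IJ}/u_{JI}$.
\item If $J$ is the partner of $I$, then $v_{J,b} \circ \phi = v_{J,b}$.
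\item $\deg \circ \, \phi = \deg$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\phi$ fixes $f_{I}$, its inverse is obtained by replacing $c$ by $-c$. Each part is an application of Lemma \ref{recognition}.

(1) Let $(\sigma;z,w)$ be a chart for $v_{I,c}$. Then $(f_{I};y_{I},w)$ is a chart for $\ord_{f_{I}}$. The map $\phi$ fixes $f_{I}$ and the $w_{k}$, and $v_{I,c}(f_{I}) = 1$. Furthermore
\begin{equation*}
\phi(y_{I}) = \frac{y_{I}f_{I}-c}{f_{I}} = \frac{z}{c+z\sigma}
\end{equation*}
has residue $z/c$. This proves the first equality. The second is the first one applied to $\phi^{-1}$.

(2) Let $(\sigma;z,w)$ and $(\sigma;z',w)$ be charts for $v_{J,b}$ and $v_{J,b'}$. We take residues with respect to $v_{J,b}$. The map $\phi$ fixes $\sigma$. It changes each $w_{k}$ by a constant multiple of $1/f_{I}$, which has value $1$. Write $f_{I} = u_{JI}y_{J} + \ell$, where $\ell$ does not involve $y_{J}$. Then
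\begin{equation*}
\phi(z') = z + (b-b')y_{J} - c\,u_{IJ}\frac{y_{J}^{2}}{f_{I}} = z + \frac{c\,u_{IJ}}{u_{JI}} \cdot \frac{y_{J}}{f_{I}} \cdot \ell.
\end{equation*}
The residue of $y_{J}/f_{I}$ is $1/u_{JI}$, and the residue of $\ell$ is a linear form in the $w_{k}$. Hence $\phi(z')$ and the $\phi(w_{k})$ have algebraically independent residues.

(3) The forms $f_{I}$ and $f_{J}$ are independent and involve neither $y_{I}$ nor $y_{J}$. So in a chart for $v_{J,b}$ we may take $w_{1} = f_{I}$ and $w_{4} = y_{I}$, with $w_{2},w_{3}$ not involving $y_{I}$. Then $\phi$ fixes $\sigma,z,w_{1},w_{2},w_{3}$ and sends $w_{4}$ to $w_{4} - c/w_{1}$.

(4) Choose $J \neq I$. The valuation $-\deg$ has a chart consisting of $1/y_{J}$ and the ratios $y_{J'}/y_{J}$ for $J' \neq J$. The only member changed by $\phi$ is $y_{I}/y_{J}$, and it changes by a function of degree $-2$.
\end{proof}

\begin{defn}
For $a \in \mathbb{C}^{3}$ and $p \in \mathbb{Z}^{3}$, let $V(a,p)$ be the vector space of polynomials $h \in \mathbb{C}[y]$ satisfying
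\begin{equation*}
\deg h \leq d(p) \quad \textrm{and} \quad v_{(i,\pm),a_{i}}(h) \geq -p_{i} \quad \textrm{for } i = 1,2,3.
\end{equation*}
Let $\mathcal{E}(a) \subset \mathbb{R}^{3}$ be the convex cone generated by those $p$ with $V(a,p) \neq 0$.
\end{defn}

The action on parameters is given by the linear involutions $\rho_{i}$ of $\mathbb{C}^{3}$ defined by
\begin{equation} \label{rho}
(\rho_{i}a)_{j} = a_{j} - \left( 1+\frac{\lambda_{j}}{\lambda_{i}} \right) a_{i} \qquad (j = 1,2,3).
\end{equation}
Note that $(\rho_{i}a)_{i} = -a_{i}$.

\begin{lem} \label{cones}
Let $a \in \mathbb{C}^{3}$.
\begin{enumerate}
\item $\mathcal{E}(a)$ contains $e_{1},e_{2},e_{3}$ and is contained in the half-space $d \geq 0$.
\item If $a_{i} = 0$, then $r_{i} \in \mathcal{E}(a)$.
\item If $a_{i} \neq 0$, then $s_{i}\mathcal{E}(a) = \mathcal{E}(\rho_{i}a)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $1 \in V(a,e_{i})$ and that non-zero polynomials have non-negative degree. For (2), equation \eqref{linearvalues} shows that $f_{i+}f_{i-} \in V(a,r_{i})$.

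To prove (3) we first allow the six indices to carry independent data. Suppose that a non-zero polynomial $h$ satisfies $v_{J,\alpha_{J}}(h) \geq -m_{J}$ for all $J$, where $\alpha_{J} \in \mathbb{C}$ and $m_{J} \in \mathbb{Z}$. Fix $I$ with $c := \alpha_{I} \neq 0$, take $\phi$ as in Lemma \ref{cremona}, and put
\begin{equation*}
h' = \phi^{-1}\left( f_{I}^{m_{I}}h \right) \in \mathbb{C}[y][1/f_{I}].
\end{equation*}
This is the rule by which $\tau$-functions transform in \cite{ny98}. By Lemma \ref{cremona} and \eqref{linearvalues},
\begin{equation*}
\ord_{f_{I}}(h') = m_{I} + v_{I,c}(h) \geq 0,
\end{equation*}
so $h'$ is a non-zero polynomial. In the same way we find $\deg h' = \deg h + m_{I}$ and
\begin{align*}
v_{I,-c}(h') & \geq m_{I}, \\
v_{J,\alpha_{J}}(h') & \geq -m_{J} && \textrm{if } J \textrm{ is the partner of } I, \\
v_{J,\,\alpha_{J}-cu_{IJ}/u_{JI}}(h') & \geq -m_{J}-m_{I} && \textrm{if } J \textrm{ is adjacent to } I.
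\end{align*}

Now start with a non-zero $h \in V(a,p)$ and apply this operation for $I = (i,+)$ and then for $I = (i,-)$. Neither operation changes the data at the partner index. Together they raise the degree by $2p_{i}$, replace $p_{i}$ by $-p_{i}$, and replace $a_{i}$ by $-a_{i}$. At an adjacent index $(j,\pm)$ they replace $p_{j}$ by $p_{j}+2p_{i}$, and by \eqref{ratios} they replace $a_{j}$ by $a_{j} - (1+\lambda_{j}/\lambda_{i})a_{i}$. By \eqref{degreechange} the result is a non-zero element of $V(\rho_{i}a,s_{i}p)$. Thus $s_{i}\mathcal{E}(a) \subset \mathcal{E}(\rho_{i}a)$. Applying this to $\rho_{i}a$ gives the opposite inclusion.
\end{proof}

Given a reduced sequence $i_{1},i_{2},\ldots$ and $a \in \mathbb{C}^{3}$, put $a^{0} = a$ and $a^{k} = \rho_{i_{k}}(a^{k-1})$. We call the $i_{k}$-th coordinate of $a^{k-1}$ the $k$-th \emph{test value} and denote it by $b_{k}$.

\begin{prop} \label{criterion}
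Suppose that $\xi \in Q$ follows a reduced sequence $i_{1},i_{2},\ldots$, and let $a \in \mathbb{C}^{3}$.
\begin{enumerate}
\item If some test value vanishes, then $\xi$ lies in the interior of $\mathcal{E}(a)$.
\item If no test value vanishes, then $\xi - p \notin \mathcal{E}(a)$ for every $p \in \mathbb{R}^{3}_{\geq 0}$ such that $p_{j} > 0$ for both $j \neq i_{1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $k$ be minimal with $b_{k} = 0$, and put $i = i_{k}$ and $\zeta = \xi^{k-1}$. By Lemma \ref{cones}(3) it suffices to show that $\zeta$ lies in the interior of $\mathcal{E}(a^{k-1})$. Let $j,l$ be the other two indices. This cone contains the basis $r_{i},e_{j},e_{l}$ of $\mathbb{R}^{3}$, and
\begin{equation*}
\zeta = -\frac{\zeta_{i}}{2}\,r_{i} + (\zeta_{j}+\zeta_{i})e_{j} + (\zeta_{l}+\zeta_{i})e_{l}.
\end{equation*}
Since $\zeta_{i} < 0$, all three coefficients are positive by Lemma \ref{signs}.

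(2) For $k \geq 1$ denote the $i_{k}$-th coordinate of $p^{k}$ by $-m_{k}$. We claim that $m_{k} \geq 0$ and that the other two coordinates of $p^{k}$ exceed $m_{k}$. This holds for $k=1$ by our assumption on $p$. After reordering the coordinates, the step from $p^{k}$ to $p^{k+1}$ has the form
\begin{equation*}
(-m_{k},x,x') \mapsto (2x-m_{k},-x,x'+2x), \qquad x,x' > m_{k}.
\end{equation*}
The claim follows by induction, and we also see that $m_{k+1} > m_{k}$.

By \eqref{degreechange} we have $d(p^{k}) = d(p^{k-1}) + 2m_{k}$, so $d(p^{k}) \to \infty$. On the other hand $d(\xi^{k}) \leq d(\xi)$, because $\xi$ follows the sequence. Hence $d(\xi^{k}-p^{k}) < 0$ for large $k$, so that $\xi^{k}-p^{k} \notin \mathcal{E}(a^{k})$. As no test value vanishes, Lemma \ref{cones}(3) gives $\xi - p \notin \mathcal{E}(a)$.
\end{proof}

It remains to realize the spaces $V(a,p)$ as complete linear systems in a family. When $\lambda$ depends on $t$, the objects $V(a(t),p)$ and $\mathcal{E}(a(t))$ are formed using $\lambda(t)$.

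\begin{lem} \label{family}
Let $\lambda,a \in \mathbb{Q}[t]^{3}$, with no $\lambda_{i}$ equal to the zero polynomial. There are a non-empty open set $T \subset \mathbb{A}^{1}_{\mathbb{Q}}$, a smooth projective family $X \to T$ of rational sixfolds, and a linear map $p \mapsto D(p)$ from $\mathbb{R}^{3}$ to $\mathbb{R}$-divisors on $X$, integral on $\mathbb{Z}^{3}$, such that for every $t \in T(\mathbb{C})$:
\begin{enumerate}
\item $H^{0}(X_{t},D(p)) = V(a(t),p)$ for $p \in \mathbb{Z}^{3}$.
\item For $p \in \mathbb{R}^{3}$, the divisor $D(p)|_{X_{t}}$ is big if and only if $p - \epsilon\one \in \mathcal{E}(a(t))$ for some $\epsilon > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The six charts defining $v_{(i,\pm),a_{i}}$ make sense over $\mathbb{Q}(t)$. They give divisorial valuations centered at the six coordinate points of the hyperplane at infinity in $\mathbb{P}^{6}_{\mathbb{Q}(t)}$. By resolution of singularities there is a smooth projective variety with a birational morphism to $\mathbb{P}^{6}_{\mathbb{Q}(t)}$ on which these valuations are given by exceptional prime divisors $E_{I}$. Near the generic point of $E_{I}$ this variety is isomorphic to the corresponding chart, with $E_{I} = \{ \sigma = 0 \}$. In particular $E_{I}$ is geometrically integral.

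Spread out the variety, the morphism, the divisors and these six local isomorphisms over an open set $T$ on which $\lambda_{i}(\lambda_{i}^{2}+1) \neq 0$. After shrinking $T$ we obtain a smooth projective family $X \to T$ such that for all $t \in T(\mathbb{C})$ the morphism $X_{t} \to \mathbb{P}^{6}$ is birational, and $E_{(i,\pm)}$ restricts to the prime divisor with valuation $v_{(i,\pm),a_{i}(t)}$.

Let $H$ be the pull-back of the hyperplane at infinity and define
\begin{equation*}
D(p) = d(p)H - \sum_{i=1}^{3} \bigl( d(p)-p_{i} \bigr) (E_{i+}+E_{i-}).
\end{equation*}
At the center of $E_{I}$ the hyperplane at infinity has local equation $1/y_{I}$. So $E_{I}$ has coefficient $1$ in $H$, and $E_{(i,\pm)}$ has coefficient $p_{i}$ in $D(p)$.

Suppose that $\mathrm{div}(h) + D(p) \geq 0$ on $X_{t}$. Pushing forward to $\mathbb{P}^{6}$ shows that $h$ is a polynomial of degree at most $d(p)$, and the conditions along the $E_{I}$ then say that $h \in V(a(t),p)$. Conversely, if $h \in V(a(t),p)$ is non-zero then $\mathrm{div}(h) + d(p)H$ is the pull-back of an effective divisor. So $\mathrm{div}(h) + D(p)$ has non-negative coefficients along the remaining prime divisors as well. This proves (1).

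By \eqref{linearvalues} the space $V(a(t),\one)$ contains $1$ and all the $y_{I}$, so $D(\one)|_{X_{t}}$ is big. If $p - \epsilon\one \in \mathcal{E}(a(t))$, then $D(p)|_{X_{t}}$ is $\mathbb{R}$-linearly equivalent to the sum of a big divisor and an effective one. For the converse, let $\mathcal{B}$ be the open cone of those $p$ for which $D(p)|_{X_{t}}$ is big. By (1) the rational points of $\mathcal{B}$ lie in $\mathcal{E}(a(t))$. Every point of $\mathcal{B}$ is a convex combination of rational ones, so $\mathcal{B} \subset \mathcal{E}(a(t))$. Since $\mathcal{B}$ is open, (2) follows.
\end{proof}

\section{The Algebraic Fibers}

We now take
\begin{equation*}
\lambda = (1,t,1), \qquad a = (2,\,1+t,\,1).
\end{equation*}
By \eqref{rho} the test values of any sequence are Laurent polynomials $b_{k}(t) \in \mathbb{Z}[t^{\pm 1}]$. Our task is to choose the sequence so that they have as many roots as possible while none of them vanishes identically.

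\begin{prop} \label{sequence}
There is a reduced sequence, containing each of $1,2,3$ infinitely often, such that
\begin{enumerate}
\item $b_{k}(1) \neq 0$ for every $k$, and
\item every algebraic number other than $0$ and $1$ is a root of some $b_{k}$.
\end{enumerate}
\end{prop}

\begin{proof}
To a pair $(x,x')$ associate the parameter $(x-x',\ x-tx',\ x-x'-1)$. Substituting in \eqref{rho}, we find that the $\rho_{i}$ act on such parameters by
\begin{equation*}
\rho_{1}(x,x') = (x',x), \quad \rho_{2}(x,x') = (tx',x/t), \quad \rho_{3}(x,x') = (x'+1,x-1).
\end{equation*}
For $P \in \mathbb{Z}[t^{\pm 1}]$ write $\overline{P}(t) = P(1/t)$, and call the pair $(P,-\overline{P})$ the \emph{state} $P$. Our initial parameter is the state $1$. Consider the four blocks of indices
\begin{equation*}
U = (1,2), \quad U^{-1} = (2,1), \quad S = (1,3), \quad S^{-1} = (3,1).
\end{equation*}
Blocks and words are applied from left to right. The formulas above show that $U^{\pm 1}$ takes the state $P$ to $t^{\pm 1}P$, and that $S^{\pm 1}$ takes it to $P \pm 1$.

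Take an infinite freely reduced word in $U^{\pm 1}$ and $S^{\pm 1}$ and concatenate its blocks. Repeated indices occur only in
\begin{equation*}
U^{-1}S = (2,1,1,3) \qquad \textrm{and} \qquad S^{-1}U = (3,1,1,2).
\end{equation*}
Deleting these pairs of $1$'s leaves a reduced sequence. Since $\rho_{1}$ is an involution, the deletions do not change the remaining test values. If $U$ is followed by $S$ and the state between them is $P$, then the first index of $S$ is not deleted, and its test value is $P + \overline{P}$.

Call a word \emph{positive} if every state $P$ that it visits satisfies $P(1) \geq 1$. Suppose that a block starts from a state with $P(1) = n$. At $t=1$ its two test values are
\begin{equation*}
(2n,\,-2n) \textrm{ for } U^{\pm 1}, \quad (2n,\,-2n-1) \textrm{ for } S, \quad (2n-1,\,2-2n) \textrm{ for } S^{-1}.
\end{equation*}
In a positive word we have $n \geq 1$, and $n \geq 2$ before a block $S^{-1}$. So every positive word satisfies (1).

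We claim that given a finite positive freely reduced word ending in $S$, and a polynomial $G \in \mathbb{Z}[t]$ with $G(1) \geq 1$, we can extend it to a positive freely reduced word ending in $US$ so that $G + \overline{G}$ is the first test value of the last block.

Let $P$ be the current state. Choose $N \geq 1$ so that $t^{N}P$ has only positive exponents, and choose $m$ greater than the degrees of $t^{N}P$ and $G$. For an integer $B \geq 1$ put $R = t^{-m}(t^{N}P+B)$. Then
\begin{equation*}
G - \overline{R} = c_{0} + c_{1}t + \cdots + c_{m-1}t^{m-1} - Bt^{m}
\end{equation*}
for integers $c_{j}$ that do not depend on $B$. Fix $B > \sum |c_{j}|$ and append the word
\begin{equation*}
U^{N}\,S^{B}\,U^{-m}\;\; S^{c_{0}}U^{-1}\,S^{c_{1}}U^{-1} \cdots S^{c_{m-1}}U^{-1}\;\; S^{-B}\,U^{m}\,S.
\end{equation*}
Since $B \neq 0$ the extended word is freely reduced. The state after $U^{N}S^{B}U^{-m}$ is $R$. The state after $S^{-B}$ is $t^{-m}(R+G-\overline{R})$. So the state before the last block is $P' = R+G-\overline{R}$, and $P' + \overline{P'} = G + \overline{G}$.

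The value of the state at $t=1$ first increases to $P(1)+B$. It then stays at least $P(1)+B-\sum |c_{j}|$ until we reach $S^{-B}$, during which it decreases to $P'(1) = G(1) \geq 1$. So the extended word is positive, and the claim is proved.

Start with the word $S$ and apply the claim in turn to each of the countably many $G \in \mathbb{Z}[t]$ with $G(1) \geq 1$. We obtain an infinite positive word. It contains $US = (1,2,1,3)$ infinitely often, and every such $G + \overline{G}$ is a test value.

Finally, let $F \in \mathbb{Z}[t]$ be an irreducible polynomial vanishing at a given algebraic number other than $0$ and $1$. The Laurent polynomial $2F\overline{F}$ is invariant under $t \mapsto 1/t$ and has even constant term. Hence it equals $G + \overline{G}$ for some $G \in \mathbb{Z}[t]$, and $G(1) = F(1)^{2} \geq 1$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
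Apply Lemma \ref{family} to $\lambda = (1,t,1)$ and $a = (2,1+t,1)$, and remove $0$ and $1$ from $T$. By Lemma \ref{following} there is a vector $\xi$ following the sequence of Proposition \ref{sequence}. Put $D = D(\xi)$.

If $t \in T(\mathbb{C})$ is algebraic then some $b_{k}(t)$ vanishes. By Proposition \ref{criterion}(1), $\xi$ lies in the interior of $\mathcal{E}(a(t))$, so $D|_{X_{t}}$ is big by Lemma \ref{family}(2).

If $t$ is transcendental then no $b_{k}(t)$ vanishes, since the $b_{k}$ are non-zero elements of $\mathbb{Z}[t^{\pm 1}]$. By Proposition \ref{criterion}(2) we have $\xi - \epsilon\one \notin \mathcal{E}(a(t))$ for every $\epsilon > 0$. So $D|_{X_{t}}$ is not big.
\end{proof}

\section{Line Bundles and Integer Fibers}

In this section we prove Theorem \ref{integertheorem}. We use a periodic sequence, for which $\xi$ is a quadratic irrational point on a rational segment. Following \cite{cutkosky86}, the circular cone of an abelian surface then lets us replace the real coefficient by a $\mathbb{P}^{1}$-bundle.

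\begin{lem} \label{periodic}
Consider the sequence $1,2,1,3,1,2,1,3,\ldots$ of period four.
\begin{enumerate}
\item The vector $\xi = (-1,\sqrt{2},2+\sqrt{2})$ follows this sequence.
\item For $\lambda = (1,1,1)$ and $a = (-t,-t,-t-1)$, some test value vanishes if and only if $t \in \mathbb{Z}_{\geq 0}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $q(\xi) = 0$ and $d(\xi) > 0$. With $\mu = 3-2\sqrt{2} > 0$,
\begin{equation*}
s_{1}\xi = (1,\sqrt{2}-2,\sqrt{2}), \qquad s_{2}s_{1}\xi = \mu\,(-1,2+\sqrt{2},\sqrt{2}).
\end{equation*}
The last vector is $\mu\xi$ with its second and third coordinates exchanged. By symmetry the next two steps are also taken at negative coordinates, and they end at $\mu^{2}\xi$. This proves (1).

When $\lambda = (1,1,1)$ the map $\rho_{i}$ subtracts $2a_{i}$ from every coordinate. Starting from $(\delta,\delta,\delta-1)$, one period gives the test values $\delta,-\delta,\delta,-\delta-1$ and replaces $\delta$ by $\delta+2$. So up to sign the test values are the numbers $t-n$ for $n \in \mathbb{Z}_{\geq 0}$.
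\end{proof}

\begin{proof}[Proof of Theorem \ref{integertheorem}]
Apply Lemma \ref{family} to the data of Lemma \ref{periodic}(2) to obtain $X \to T$. For $0 \leq s \leq 1$ put
\begin{equation*}
p(s) = (-1,\,2s,\,2+2s),
\end{equation*}
so that $\xi = p(1/\sqrt{2})$.

Let $C$ be an elliptic curve over $\mathbb{Q}$ and let $A = C \times C$. Let $F_{1},F_{2}$ be the fibers of the two projections over the origin and let $\Delta$ be the diagonal. These curves have self-intersection $0$ and pairwise intersection $1$. Put
\begin{equation*}
M(s) = (1-2s)F_{1} + (2-2s)F_{2} + 2s\Delta.
\end{equation*}
Then $M(s)^{2} = 4-8s^{2}$ and $M(s) \cdot (F_{1}+F_{2}) = 3$. On an abelian surface every effective divisor is nef, and a class with positive square and positive degree is ample. So $M(s)$ is ample for $s < 1/\sqrt{2}$, and it has no effective multiple for $s > 1/\sqrt{2}$.

Let $N(s)$ be the sum of the pull-backs of $D(p(s))$ and $M(s)$ to $X \times A$. The divisors $N(0)$ and $N(1)$ are integral, and $N(s) = (1-s)N(0)+sN(1)$. Define
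\begin{equation*}
Y = \mathbb{P}_{X \times A}\bigl( \mathcal{O}(N(0)) \oplus \mathcal{O}(N(1)) \bigr), \qquad L = \mathcal{O}_{Y}(1).
\end{equation*}
Then $Y \to T$ is smooth and projective of relative dimension $9$. For $m \geq 1$ we have
\begin{equation} \label{sections}
H^{0}(Y_{t},L^{\otimes m}) = \bigoplus_{k=0}^{m} V\bigl( a(t),\,m\,p(k/m) \bigr) \otimes H^{0}\bigl( A_{\mathbb{C}},\,m\,M(k/m) \bigr).
\end{equation}
Furthermore $L|_{Y_{t}}$ is big as soon as $N(s)$ is big on $X_{t} \times A_{\mathbb{C}}$ for some rational $s \in (0,1)$; see \cite{lazarsfeld04}, Lemma 2.3.2.

Suppose that $t \in \mathbb{Z}_{\geq 0}$. By Proposition \ref{criterion}(1) and Lemma \ref{family}, $D(\xi)|_{X_{t}}$ is big. For rational $s$ slightly less than $1/\sqrt{2}$ the divisor $D(p(s))|_{X_{t}}$ is still big and $M(s)$ is ample. Hence $L|_{Y_{t}}$ is big.

Suppose that $t \notin \mathbb{Z}_{\geq 0}$, and consider the summand of \eqref{sections} with $s = k/m$. If $s > 1/\sqrt{2}$ its second factor vanishes. Otherwise $s < 1/\sqrt{2}$, so that $p(s) = \xi - \epsilon(0,1,1)$ for some $\epsilon > 0$. In this case the first factor vanishes by Proposition \ref{criterion}(2). Thus no positive power of $L|_{Y_{t}}$ has a non-zero section.

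The set $T$ contains every integer $t \geq n_{0}$ for some $n_{0} \in \mathbb{Z}_{\geq 0}$. Removing $0,\ldots,n_{0}-1$ from $T$ and taking $t-n_{0}$ as the new coordinate gives the theorem as stated.
\end{proof}

\begin{rmk}
The abelian surface can single out $\xi$ only because $\xi$ is defined over a quadratic field. We have no such control over the vector following the sequence of Proposition \ref{sequence}. For this reason the argument does not decide whether the divisor in Theorem \ref{maintheorem} can be taken to be Cartier.
\end{rmk}

\end{document}
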